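# A Branching Law for Spherical Subgroups and the Annihilator of an Arbitrary Extremal Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kostant's branching law from symmetric to spherical subalgebras, and from the Iwasawa Borel subalgebra to every Borel subalgebra. For large highest weights, relations of Kostant's kind generate the annihilator of an extremal vector exactly when the corresponding orbit closure in the flag variety is normal.

## 0. Introduction

**0.1.** Throughout, $\mathfrak g$ is a complex semisimple Lie algebra of rank $\ell$, $G$ is its simply connected group, and $X$ is the flag variety. A point $x\in X$ determines a Borel subalgebra $\mathfrak b_x$ and minimal parabolic subalgebras $\mathfrak p_{x,i}\supset\mathfrak b_x$, for $i\in I=\{1,\dots,\ell\}$.

Let $\Lambda$ be the set of dominant integral weights. For $\lambda\in\Lambda$ let $n_i(\lambda)$ be its coordinates in the basis of fundamental weights, and let $V_\lambda$ be the corresponding irreducible module. Let $v_x\in V_\lambda$ span the $\mathfrak b_x$-stable line, and let $\lambda_x$ be the character of that line. For a subalgebra $\mathfrak s\subset\mathfrak g$ put
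$$\mathfrak s_x=\mathfrak s\cap\mathfrak b_x,\qquad L_{\lambda,x}=\{u\in U(\mathfrak s)\mid uv_x=0\}.$$
For every $\mathfrak s$-module $Z$, evaluation at $v_x$ gives
$$\operatorname{Hom}_{\mathfrak s}(U(\mathfrak s)v_x,Z)\cong\{w\in Z\mid L_{\lambda,x}w=0\}.\tag{0.1}$$
Generators of $L_{\lambda,x}$ therefore give a branching law.

Kostant [Ko, Theorem 0.1] found generators under two hypotheses: $\mathfrak s$ is the fixed subalgebra of an involution, and $\mathfrak b_x$ is adapted to an Iwasawa decomposition. Watanabe [W] obtained such presentations for quantum symmetric pairs, including those of Kac–Moody type. Francone and Ressayre [FR] described the multiplicity spaces for spherical pairs of minimal rank, extending the tensor product formula of [PRV]. In these works the orbit of $x$ is open. For other points $x$, presentations are known when $\mathfrak s$ is a Borel subalgebra (Joseph [J], Polo [Po]) and when $\mathfrak s$ is the diagonal of $\mathfrak s\oplus\mathfrak s$ (Gupta, Raghavan and Viswanath [GRV]). We treat all spherical subgroups and all $x$.

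**0.2.** Assume first only that $\mathfrak s+\mathfrak b_x=\mathfrak g$. Choose a Cartan subalgebra $\mathfrak h\subset\mathfrak b_x$, with simple roots $\alpha_i$ and Chevalley generators $e_i,h_i,f_i$. For each $i\in I$ choose $z_i\in\mathfrak s\cap(f_i+\mathfrak b_x)$. Write
$$z_i=f_i+a_ih_i+b_ie_i+c_i+u_i,$$
where $a_i,b_i\in\mathbb C$, $c_i\in\ker\alpha_i\subset\mathfrak h$, and $u_i$ lies in the nilradical of $\mathfrak p_{x,i}$. Let $\kappa_i$ be a square root of $a_i^2+b_i$, and put
$$q_{\lambda,i}(t)=\prod_{j=0}^{n_i(\lambda)}\bigl(t-\lambda(c_i)-(n_i(\lambda)-2j)\kappa_i\bigr).\tag{0.2}$$

**Theorem 0.1.** *Let $\mathfrak s$ be any subalgebra with $\mathfrak s+\mathfrak b_x=\mathfrak g$, and let $\lambda\in\Lambda$. Then $V_\lambda=U(\mathfrak s)v_x$, and the left ideal $L_{\lambda,x}$ is generated by*
$$y-\lambda_x(y)\quad(y\in\mathfrak s_x),\qquad q_{\lambda,i}(z_i)\quad(i\in I).\tag{0.3}$$
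*None of the $q_{\lambda,i}(z_i)$ can be omitted. For every $\mathfrak s$-module $Z$ one has $\operatorname{Hom}_{\mathfrak s}(V_\lambda,Z)\cong Z^\lambda$, where $Z^\lambda\subset Z$ is the common kernel of the elements (0.3).*

For algebraic subalgebras the hypothesis is necessary (Proposition 1.4). The theorem also holds for symmetrizable Kac–Moody algebras, and it yields a Cartan–Helgason theorem (Theorem 1.6).

**0.3.** Now let $S\subset G$ be a closed connected *spherical* subgroup, that is, one with an open orbit in $X$. Let $\mathfrak s=\operatorname{Lie}S$, and let $x\in X$ be arbitrary. Let $O=Sx$, let $r$ be its codimension, and let $Y$ be its closure.

In §2 we join $x$ to a point $x_r$ of the open orbit by $r$ projective lines. Each line supplies an element $w_k\in\mathfrak s$ and a polynomial $p_k$, which is a polynomial of the form (0.2) with one linear factor removed. Put $\Omega_\lambda=p_1(w_1)\cdots p_r(w_r)$.

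**Theorem 0.2.** *For all $x\in X$ and $\lambda\in\Lambda$ one has $L_{\lambda,x}=\{u\mid u\Omega_\lambda\in L_{\lambda,x_r}\}$. If $S$ is reductive and $Z$ is an irreducible rational $S$-module, then*
$$\text{multiplicity of }Z\text{ in }U(\mathfrak s)v_x=\dim\,\Omega_\lambda Z^\lambda,\tag{0.4}$$
*where $Z^\lambda$ is formed at the point $x_r$.*

**0.4.** One would like generators of $L_{\lambda,x}$ of the shape (0.3) for every $x$. Call $z\in\mathfrak s$ *elementary* if it is nilpotent, or if $z=\gamma'(1)$ for a cocharacter $\gamma:\mathbb C^*\to S$. For such $z$ define a polynomial $Q_{\lambda,z}$ as follows.

- If $z\in\mathfrak b_x$, put $Q_{\lambda,z}(t)=t-\lambda_x(z)$.
- If $z$ is nilpotent, put $Q_{\lambda,z}(t)=t^{d+1}$, where $d$ is the largest integer with $z^dv_x\ne0$.
- If $z=\gamma'(1)\notin\mathfrak b_x$, let $m$ be the order of the stabilizer of $x$ in $\mathbb C^*$. Let $a$ and $b$ be the least and greatest eigenvalues of $z$ occurring in $v_x$. Put $Q_{\lambda,z}(t)=(t-a)(t-a-m)\cdots(t-b)$.

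The integers $d,a,b$ are additive in $\lambda$. Let $J_\lambda$ be the left ideal of $U(\mathfrak s)$ generated by the $y-\lambda_x(y)$, $y\in\mathfrak s_x$, and by all the $Q_{\lambda,z}(z)$.

Let $\nu:\widetilde Y\to Y$ be the normalization. Let $\mathcal L_\lambda$ be the line bundle on $X$ whose fiber at each $x'$ is dual to $\mathbb Cv_{x'}$, so that $H^0(X,\mathcal L_\lambda)=V_\lambda^*$. We use the same symbol for its pullbacks.

**Theorem 0.3.** *There is a finite set $\Gamma$ of elementary elements, independent of $\lambda$, such that $J_\lambda$ is generated by*
$$y-\lambda_x(y)\quad(y\in\mathfrak s_x),\qquad Q_{\lambda,z}(z)\quad(z\in\Gamma).\tag{0.5}$$
*For every $\lambda\in\Lambda$ one has $U(\mathfrak s)/J_\lambda\cong H^0(\widetilde Y,\mathcal L_\lambda)^*$.*

The variety $Y$ is called *multiplicity-free* if all coefficients of its class in the Schubert basis are $0$ or $1$. The phrase "for large $\lambda$" means "whenever all $n_i(\lambda)\ge n_0$, for some fixed $n_0$".

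**Theorem 0.4.** *(a) The elements (0.5) generate $L_{\lambda,x}$ if and only if the restriction map $\rho_\lambda:V_\lambda^*\to H^0(\widetilde Y,\mathcal L_\lambda)$ is surjective.*

*(b) If $Y$ is multiplicity-free, they generate $L_{\lambda,x}$ for every $\lambda\in\Lambda$.*

*(c) For large $\lambda$, they generate $L_{\lambda,x}$ if and only if $Y$ is normal.*

The statement without any hypothesis on $x$ is false, even for symmetric pairs and even if the polynomials may be chosen freely.

**Theorem 0.5.** *For $G=SL_5$ and $S=SO_5$ there is a point $x$ with the following property. If $\Gamma$ is any finite set of elementary elements, then for large $\lambda$ the left ideal $L_{\lambda,x}$ is not generated by its intersections with $U(\mathfrak s_x)$ and with the algebras $\mathbb C[z]$, $z\in\Gamma$.*

Two points are left open. We do not know whether $n_0=1$ suffices in Theorem 0.4(c). When $\rho_\lambda$ is not surjective, we determine $L_{\lambda,x}$ only through Theorem 0.2, and not by a list of generators.

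**0.5.** Some of the methods come from earlier work. The use of Verma-type modules as universal modules for the subalgebra appears in [W]. Reading relations as bounds on poles along boundary divisors is the approach of [Po] and [FR]. Induction over orbits by minimal parabolic subgroups goes back to [RS] and [B2]. Theorem 0.4(b) uses Brion's theorem on multiplicity-free subvarieties [B3]. The main new geometric step is Proposition 3.2, which says that every boundary divisor of $\widetilde Y$ is reached by a one-parameter subgroup.

## 1. The generators of $L_{\lambda,x}$ when the orbit is open

**1.1.** We use the notation of §0.2. Let $M_\lambda$ be the Verma module for $\mathfrak b_x$ of highest weight $\lambda$, with generator $\tilde v$. Put $\tilde v_i=f_i^{n_i(\lambda)+1}\tilde v$.

**Lemma 1.1.** *One has $M_\lambda=U(\mathfrak s)\tilde v$. The annihilator of $\tilde v$ in $U(\mathfrak s)$ is generated by the $y-\lambda_x(y)$, $y\in\mathfrak s_x$.*

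**Proof.** A complement of $\mathfrak s_x$ in $\mathfrak s$ is also a complement of $\mathfrak b_x$ in $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, the ordered monomials in a basis of this complement give a basis of $U(\mathfrak s)\otimes_{U(\mathfrak s_x)}\mathbb C_{\lambda_x}$ and also a basis of $M_\lambda$. So the natural map between these two modules is bijective. QED

**Lemma 1.2.** *One has $q_{\lambda,i}(z_i)\tilde v=\tilde v_i$. In $V_\lambda$, the vector $v_x$ is cyclic for $z_i$ acting on $U(\mathfrak p_{x,i})v_x$, and its minimal polynomial is $q_{\lambda,i}$.*

**Proof.** Put $n=n_i(\lambda)$. The space $U(\mathfrak p_{x,i})\tilde v$ has the basis $f_i^k\tilde v$, $k\ge0$. On it $u_i$ acts as $0$ and $c_i$ acts as $\lambda(c_i)$. Moreover
$$z_i^k\tilde v\in f_i^k\tilde v+\sum_{j<k}\mathbb Cf_i^j\tilde v.\tag{1}$$
The vectors $f_i^k\tilde v$ with $k>n$ span a submodule. The quotient is $U(\mathfrak p_{x,i})v_x$, an irreducible $\mathfrak{sl}_2$-module of dimension $n+1$.

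The element $f_i+a_ih_i+b_ie_i$ has eigenvalues $\pm\kappa_i$ in the two-dimensional representation. Hence $q_{\lambda,i}$ is the characteristic polynomial of $z_i$ on the quotient. Together with (1), this proves the second assertion.

It also shows that $q_{\lambda,i}(z_i)\tilde v$ involves only the $f_i^k\tilde v$ with $k>n$. Since $q_{\lambda,i}$ is monic of degree $n+1$, (1) gives the first assertion. QED

**1.2. Proof of Theorem 0.1.** The kernel of $M_\lambda\to V_\lambda$ is $\sum_iU(\mathfrak g)\tilde v_i$ [Ka, Corollary 10.4]. Each $\tilde v_i$ is an eigenvector of $\mathfrak b_x$, and $U(\mathfrak g)=U(\mathfrak s)U(\mathfrak b_x)$. By Lemma 1.2,
$$U(\mathfrak g)\tilde v_i=U(\mathfrak s)\tilde v_i=U(\mathfrak s)\,q_{\lambda,i}(z_i)\,\tilde v.\tag{2}$$
Lemma 1.1 now gives the first assertion.

The weight $\lambda-(n_j(\lambda)+1)\alpha_j$ of $\tilde v_j$ does not occur in $U(\mathfrak g)\tilde v_i$ for $i\ne j$. By (2), the generator $q_{\lambda,j}(z_j)$ cannot be omitted. The last assertion is (0.1). QED

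**Remark 1.3.** (a) In Kostant's situation, with involution $\theta$, take $z_i=f_i$ if $\theta f_i=f_i$, and $z_i=f_i+\theta f_i$ otherwise. With his normalization one has $c_i=0$ and $\kappa_i\in\{0,1\}$, and (0.3) reduces to his generators.

(b) The proof applies word for word to the integrable highest weight modules of a symmetrizable Kac–Moody algebra.

(c) The shift $\lambda(c_i)$ is needed in general. Let $\mathfrak s$ be the diagonal of $\mathfrak{sl}_2^{\oplus3}$, and let $x$ be a triple of distinct lines in $\mathbb C^2$. Up to a scalar, $z_1$ acts by $1$ on the second line and by $-1$ on the third. With this scaling its polynomial has the roots $n_2-n_3+n_1-2j$, $0\le j\le n_1$.

**1.3.** The hypothesis of Theorem 0.1 cannot be weakened.

**Proposition 1.4.** *Let $\mathfrak s$ be the Lie algebra of a closed connected subgroup $S$. If $V_\lambda=U(\mathfrak s)v_x$ for all $\lambda\in\Lambda$, then $\mathfrak s+\mathfrak b_x=\mathfrak g$.*

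**Proof.** Otherwise $\overline{Sx}\ne X$. Then a nonzero section of some ample $\mathcal L_\lambda$ vanishes on $Sx$. This section is a nonzero element of $V_\lambda^*$ which annihilates $U(\mathfrak s)v_x$. QED

**Remark 1.5.** An open orbit in a partial flag variety does not suffice for generators of the shape (0.3). Let $e\in\mathfrak{sl}_3$ be regular nilpotent, let $\mathfrak s$ have the basis $y_1=e$, $y_2=e^2$, and let $v\in\mathbb C^3$ be cyclic for $e$. The orbit of $\mathbb Cv$ in $\mathbb P^2$ is open. Any polynomial in one element of $\mathfrak s$ which kills $v$ lies in the square of the augmentation ideal of $U(\mathfrak s)$. The element $y_1^2-y_2$ kills $v$ and does not lie in that square.

**1.4.** Let $\Lambda_{sph}$ be the set of $\delta\in\Lambda$ such that $V_\delta$ has a nonzero $\mathfrak s$-invariant linear form.

**Theorem 1.6.** *Let $\mathfrak s+\mathfrak b_x=\mathfrak g$. A weight $\delta\in\Lambda$ lies in $\Lambda_{sph}$ if and only if $\delta_x$ vanishes on $\mathfrak s_x$ and $q_{\delta,i}(0)=0$ for all $i$. For $\lambda,\mu\in\Lambda$, there is an $\mathfrak s$-map $V_\lambda\to V_\mu$ carrying highest weight vector to highest weight vector if and only if $\lambda-\mu\in\Lambda_{sph}$.*

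**Proof.** The first assertion is Theorem 0.1 with $Z$ trivial.

Put $\delta=\lambda-\mu$. By Theorem 0.1 and Lemma 1.2, the map exists if and only if $\delta_x$ vanishes on $\mathfrak s_x$ and $q_{\mu,i}$ divides $q_{\lambda,i}$ for all $i$. By (0.2), this divisibility means that $n_i(\delta)\ge0$ and that $\delta(c_i)+(n_i(\delta)-2j)\kappa_i=0$ for some integer $j$ with $0\le j\le n_i(\delta)$. That is, $\delta\in\Lambda$ and $q_{\delta,i}(0)=0$. QED

## 2. The branching law for an arbitrary Borel subalgebra

**2.1.** From now on $S$ is closed, connected and spherical. It then has finitely many orbits in $X$ ([B1], [V]). Let $\pi_i:X\to X_i$ be the $\mathbb P^1$-fibration belonging to $i\in I$.

We say that $i$ *raises* the orbit closure $Y=\overline O$ if $Y'=\pi_i^{-1}\pi_i(Y)$ differs from $Y$. Since $G$ is generated by the minimal parabolic subgroups containing a given Borel subgroup, every $Y\neq X$ is raised by some $i$.

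Suppose that $i$ raises $Y$. Then $\dim\pi_i(Y)=\dim Y$. The variety $Y'$ is the closure of an orbit $O'$ of dimension $\dim O+1$, and $\pi_i(O')=\pi_i(O)$.

For $x\in O$ let $F=\pi_i^{-1}\pi_i(x)$. Let $S_F$ be the stabilizer of $\pi_i(x)$ in $S$. Its Lie algebra is $\mathfrak s_F=\mathfrak s\cap\mathfrak p_{x,i}$. The group $S_F$ is transitive on the finite set $F\cap O$ and on the dense open subset $F\cap O'$ of $F$. Therefore
$$\mathfrak s_F\subset\mathfrak b_x,\qquad \mathfrak s_F\not\subset\mathfrak b_{x'}\quad\text{for }x'\in F\cap O'.\tag{3}$$

**2.2.** Repeating this step gives points $x=x_0,x_1,\dots,x_r$, with $x_r$ in the open orbit, and indices $i_1,\dots,i_r$. By (3) we may choose $w_k\in\mathfrak s\cap\mathfrak p_{x_k,i_k}$ with $w_k\notin\mathfrak b_{x_k}$, and then $w_k\in\mathfrak b_{x_{k-1}}$.

Let $q_k$ be the characteristic polynomial of $w_k$ on $W_k=U(\mathfrak p_{x_k,i_k})v_{x_k}$. After rescaling $w_k$, it is given by (0.2). The vector $v_{x_{k-1}}$ lies in $W_k$ and is an eigenvector of $w_k$. So we may define
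$$p_k(t)=\frac{q_k(t)}{t-\lambda_{x_{k-1}}(w_k)},\qquad\Omega_\lambda=p_1(w_1)\cdots p_r(w_r).\tag{4}$$

**Proof of Theorem 0.2.** The proof of Lemma 1.2 applies to any element of a minimal parabolic subalgebra outside the Borel subalgebra. So $W_k\cong\mathbb C[t]/(q_k)$, with $w_k$ acting as $t$ and $v_{x_k}$ corresponding to $1$. The eigenspace for the eigenvalue $\lambda_{x_{k-1}}(w_k)$ is then the line spanned by $p_k$. Hence $v_{x_{k-1}}$ is a nonzero multiple of $p_k(w_k)v_{x_k}$. After rescaling,
$$v_x=\Omega_\lambda v_{x_r}.\tag{5}$$
This gives the first assertion.

If $S$ is reductive, every $S$-map $U(\mathfrak s)v_x\to Z$ extends to an $S$-map $\sigma:V_\lambda\to Z$. It is determined by $\sigma(v_x)=\Omega_\lambda\sigma(v_{x_r})$. By Theorem 0.1, the vector $\sigma(v_{x_r})$ ranges over $Z^\lambda$. This proves (0.4). QED

## 3. One-parameter subgroups and the left ideal $J_\lambda$

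**3.1.** Regard $O$ as an open subset of $\widetilde Y$, and let $S_x$ be the stabilizer of $x$. A section $\sigma$ of $\mathcal L_\lambda$ over $O$ corresponds to the function
$$\phi_\sigma(s)=\langle\sigma(sx),sv_x\rangle.$$
In this way one obtains all regular functions $\phi$ on $S$ with $\phi(sg)=\lambda_x(g)\phi(s)$ for $g\in S_x$. We let $U(\mathfrak s)$ act on functions by left invariant differential operators.

Put $E_\lambda=H^0(\widetilde Y,\mathcal L_\lambda)^*$, and define $\varepsilon\in E_\lambda$ by $\langle\varepsilon,\sigma\rangle=\phi_\sigma(1)$. Then
$$\langle su\varepsilon,\sigma\rangle=(u\phi_\sigma)(s)\qquad(s\in S,\ u\in U(\mathfrak s)).\tag{6}$$
Since $O$ is dense and $S$ is connected, $E_\lambda=U(\mathfrak s)\varepsilon$. The transpose of $\rho_\lambda$ is an $S$-map
$$E_\lambda\to V_\lambda,\qquad\varepsilon\mapsto v_x.\tag{7}$$

For elementary $z$ let $A_z=\exp\mathbb Cz$, a closed subgroup of $S$. If $z\notin\mathfrak b_x$, the orbit $A_zx$ is isomorphic to $\mathbb C$ or to $\mathbb C^*$. Its inclusion extends to a morphism $j_z:\mathbb P^1\to\widetilde Y$. We call the images of the one or two added points the *ends* of $A_zx$.

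**Lemma 3.1.** *Let $z\notin\mathfrak b_x$ be elementary, and let $\sigma$ be a section of $\mathcal L_\lambda$ over $O$. Then $j_z^*\sigma$ is regular on $\mathbb P^1$ if and only if $Q_{\lambda,z}(z)\phi_\sigma$ vanishes on $A_z$.*

**Proof.** Let $z$ be nilpotent. Then $t^{-d}\exp(tz)v_x$ is a frame of $j_z^*\mathcal L_\lambda^{-1}$ near $t=\infty$. So regularity means that the polynomial $\phi_\sigma(\exp tz)$ has degree at most $d$.

Let $z=\gamma'(1)$. If $\zeta^m=1$, then $\gamma(\zeta)\in S_x$ acts on $v_x$ by $\zeta^a$. So all exponents of the Laurent polynomials $\gamma(t)v_x$ and $\phi_\sigma(\gamma(t))$ are congruent to $a$ modulo $m$. The coordinate on $\mathbb P^1$ is $t^m$. The vectors $t^{-a}\gamma(t)v_x$ and $t^{-b}\gamma(t)v_x$ are frames near $0$ and $\infty$. So regularity means that the exponents of $\phi_\sigma(\gamma(t))$ lie among $a,a+m,\dots,b$.

In both cases this is the stated differential equation. QED

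Applying the lemma to global sections and using (6), we obtain
$$J_\lambda\varepsilon=0.\tag{8}$$

**3.2.** A *boundary divisor* is a component of $\widetilde Y\setminus O$ of codimension one in $\widetilde Y$. Since $\nu$ is finite, $S$ has finitely many orbits in $\widetilde Y$. So each boundary divisor $D$ has an open orbit $D^\circ$. The singular locus of $\widetilde Y$ is $S$-stable and of codimension at least two. Hence $O\cup D^\circ$ is a smooth open subset of $\widetilde Y$.

By the Levi decomposition, the Lie algebra of any closed subgroup of $S$ is spanned by elementary elements.

**Proposition 3.2.** *For every boundary divisor $D$ there is an elementary $z\in\mathfrak s\setminus\mathfrak b_x$ such that an end of $A_zx$ lies in $D^\circ$.*

**Proof.** We use descending induction on $\dim Y$. The orbit closure $\nu(D)$ is not $X$, so some $i$ raises it. Put $\pi=\pi_i$ and $F=\pi^{-1}\pi(x)$. Then
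$$\dim\pi(\nu(D))=\dim Y-1.\tag{9}$$

*Case 1: $i$ does not raise $Y$.* This always happens when $Y=X$. Here $\dim\pi(Y)=\dim Y-1$, so (9) gives $\pi(\nu(D^\circ))=\pi(O)$. The open subset $\pi^{-1}\pi(O)$ of $Y$ is smooth, so we may identify it with an open subset of $\widetilde Y$. It contains both $F$ and $D^\circ$, and these meet in some point $p$.

The set $F\cap O$ is an orbit of $S_F$ which is dense in $F$. Hence there is an elementary $z\in\mathfrak s_F$ outside $\mathfrak b_x$. The orbit $A_zx$ is dense in $F$, and $p$ is one of its ends.

*Case 2: $i$ raises $Y$ to $Y'=\overline{O'}$.* Let $Y_1$ be the normalization of $\pi(Y)$, with open orbit $O_1=\pi(O)$. Then $\pi$ lifts to an equivariant map $\tilde\pi:\widetilde Y\to Y_1$ between varieties of the same dimension. The normalization of $Y'$ is the $\mathbb P^1$-bundle $Y_1\times_{X_i}X$ over $Y_1$.

By (9), $D_1^\circ=\tilde\pi(D^\circ)$ is an orbit of codimension one in $Y_1$. It therefore consists of smooth points. The inverse image of its closure in the $\mathbb P^1$-bundle is a boundary divisor $D'$, whose open orbit maps onto $D_1^\circ$.

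Choose $x'\in F\cap O'$. By induction there is an elementary $z$ such that an end of $A_zx'$ lies in the open orbit of $D'$. Projecting to $Y_1$, we find that the orbit $C=A_z\pi(x)\subset O_1$ has a point $p_1\in D_1^\circ$ in its closure. Choose $p\in D^\circ$ with $\tilde\pi(p)=p_1$.

The fiber $\tilde\pi^{-1}(p_1)$ is finite. Otherwise, by homogeneity, $\tilde\pi^{-1}(D_1^\circ)$ would have dimension $\dim Y$, although it is disjoint from $O$. A holomorphic map between manifolds of equal dimension is open at an isolated point of a fiber. So $p$ lies in the closure of $\tilde\pi^{-1}(C)$.

Every orbit lying over $O_1$ has dimension at least $\dim Y$, so $\tilde\pi^{-1}(O_1)=O$. Thus
$$\tilde\pi^{-1}(C)=\bigcup_{x''\in F\cap O}A_zx'',\tag{10}$$
which is a finite union. Hence $p$ is an end of $A_zx''$ for some $x''=sx$ with $s\in S$. The element $\operatorname{Ad}(s^{-1})z$ has the required property. QED

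The proof also locates $z$. It lies in $\mathfrak s\cap\mathfrak p_{x',i}$ for some $i$ and some point $x'$ reached from $x$ by raising steps as in §2.2.

**3.3.** Call a finite set $\Gamma$ of elementary elements *complete* for $x$ if it satisfies three conditions.

(A) $\Gamma$ contains a basis of $\mathfrak s$. This basis includes a basis of the Lie algebra $\mathfrak s_u$ of the unipotent radical of $S$, and a $\mathbb Z$-basis of the cocharacter lattice of a maximal torus $T$ of $S$.

(B) Every connected component of $S_x$ other than the identity component meets $A_z$ for some $z\in\Gamma$.

(C) For every boundary divisor $D$, some $A_zx$ with $z\in\Gamma$ has an end in $D^\circ$.

**Lemma 3.3.** *Complete sets exist.*

**Proof.** For (A), add to the two bases the root vectors of a Levi subgroup containing $T$. Condition (C) can be met by Proposition 3.2.

For (B), a component of $S_x$ contains the semisimple part $g$ of any of its elements. The closed group generated by $g$ is diagonalizable, so each of its components contains an element of finite order. An element of finite order in the connected group $S$ lies in a torus, and hence in the image of a cocharacter. QED

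**3.4.** The following theorem, with Lemma 3.3, proves Theorem 0.3.

**Theorem 3.4.** *Let $\Gamma$ be complete for $x$, and let $\lambda\in\Lambda$. Then the elements (0.5) generate the annihilator of $\varepsilon$ in $U(\mathfrak s)$, and this annihilator is $J_\lambda$.*

**Proof.** Let $N$ be the quotient of $U(\mathfrak s)$ by the left ideal generated by (0.5), and let $\eta\in N$ be the image of $1$. By (8) there are surjections $N\to U(\mathfrak s)/J_\lambda\to E_\lambda$. It suffices to prove that $\dim N\le\dim E_\lambda$.

*Step 1: $N$ is a finite dimensional rational $S$-module.* If $z\in\Gamma$ is nilpotent, then a power of $z$ kills $\eta$, and $\operatorname{ad}z$ is locally nilpotent on $U(\mathfrak s)$. So $z$ is locally nilpotent on $N$.

If $z\in\Gamma$ comes from a cocharacter, then $Q_{\lambda,z}$ has simple integer roots, and $\operatorname{ad}z$ is diagonalizable on $U(\mathfrak s)$ with integer eigenvalues. So $z$ is diagonalizable on $N$ with integer eigenvalues.

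For the basis $y_1,\dots,y_n$ in (A) one has $N=\mathbb C[y_1]\cdots\mathbb C[y_n]\eta$. Hence $N$ is finite dimensional. By (A), the algebra $\operatorname{Lie}T$ acts diagonally through characters of $T$, so the action of a Levi subalgebra integrates to the Levi subgroup containing $T$. By (A) and Lie's theorem, $\mathfrak s_u$ acts nilpotently, so its action integrates to the unipotent radical. These two actions are compatible because the Levi subgroup is connected.

*Step 2: $g\eta=\lambda_x(g)\eta$ for all $g\in S_x$.* On the identity component this follows from the relations $y-\lambda_x(y)$. By (B), it remains to treat $g\in A_z\cap S_x$ outside the identity component, with $z\in\Gamma$.

Such a $g$ is not unipotent. So $z=\gamma'(1)\notin\mathfrak b_x$, and $g=\gamma(\zeta)$ with $\zeta^m=1$. The vector $\eta$ is a sum of eigenvectors of $z$ whose eigenvalues are congruent to $a$ modulo $m$. Hence $g\eta=\zeta^a\eta=\lambda_x(g)\eta$.

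*Step 3: $N^*$ embeds in $H^0(\widetilde Y,\mathcal L_\lambda)$.* By Steps 1 and 2, the functions $s\mapsto\langle\xi,s\eta\rangle$, $\xi\in N^*$, define an $S$-stable space $\Sigma\cong N^*$ of sections of $\mathcal L_\lambda$ over $O$. By Lemma 3.1, $j_z^*\sigma$ is regular for all $\sigma\in\Sigma$ and all $z\in\Gamma\setminus\mathfrak b_x$.

Let $D$ be a boundary divisor. Suppose that the greatest order of pole along $D$ of an element of $\Sigma$ is $k>0$. Regard $\Sigma$ as a space of regular sections of $\mathcal L_\lambda(kD^\circ)$ on $O\cup D^\circ$. Their common zeros in $D^\circ$ form a proper $S$-stable subset, which must be empty.

By (C), some $A_zx$ with $z\in\Gamma$ has an end $p\in D^\circ$. Choose $\sigma\in\Sigma$ which does not vanish at $p$ as a section of $\mathcal L_\lambda(kD^\circ)$. Then $j_z^*\sigma$ has a pole, a contradiction.

So the elements of $\Sigma$ have no poles in codimension one. Since $\widetilde Y$ is normal, they are regular on $\widetilde Y$. QED

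## 4. Normality and the equality $J_\lambda=L_{\lambda,x}$

**4.1.** We use two published results.

*Brion* [B3, Theorem 1 and Lemma 1]. A multiplicity-free subvariety $Y\subset X$ is normal, and $H^0(X,\mathcal L)\to H^0(Y,\mathcal L)$ is surjective for every globally generated line bundle $\mathcal L$. A subvariety is multiplicity-free if and only if, at each step of every sequence of raisings starting from it, $\pi_i$ maps the variety being raised birationally onto its image. For orbit closures, this says that each set $F\cap O$ in §2.1 is a single point.

*Fujita* [L, Theorem 1.4.35]. Let $\mathcal F$ be a coherent sheaf and $\mathcal A$ an ample line bundle on a projective variety. Then there is an $n_0$ such that $H^j(\mathcal F\otimes\mathcal A^{n_0}\otimes\mathcal P)=0$ for all $j>0$ and all nef line bundles $\mathcal P$.

Every $\mathcal L_\mu$ with $\mu\in\Lambda$ is globally generated, and it is ample when $\mu$ is regular. So for a fixed coherent sheaf $\mathcal F$ on $X$ or on $\widetilde Y$, and for large $\lambda$, the sheaf $\mathcal F\otimes\mathcal L_\lambda$ is globally generated and has no higher cohomology.

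**Proof of Theorem 0.4.** By Theorem 3.4, the equality $J_\lambda=L_{\lambda,x}$ holds if and only if the map (7) is injective. This is (a). Part (b) follows from (a) and Brion's theorem.

For (c), put $\mathcal Q=\nu_*\mathcal O_{\widetilde Y}/\mathcal O_Y$. For large $\lambda$ the map $V_\lambda^*\to H^0(Y,\mathcal L_\lambda)$ is surjective, and $H^1(Y,\mathcal L_\lambda)=0$. Hence
$$\operatorname{Coker}\rho_\lambda\cong H^0(Y,\mathcal Q\otimes\mathcal L_\lambda).$$
For large $\lambda$ the sheaf $\mathcal Q\otimes\mathcal L_\lambda$ is globally generated. So the cokernel vanishes exactly when $\mathcal Q=0$. QED

**Remark 4.1.** (a) Theorem 0.4(b) applies to every orbit of $S(GL_p\times GL_q)$ in the flag variety of $SL_{p+q}$. Indeed, one may compute with $GL_p\times GL_q$, which has the same orbits. Each $S_F$ is then the group of units of an associative algebra. So it is connected, and $F\cap O$ is a single point.

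(b) One cannot take $n_0=0$ in Theorem 0.4(c). For $SO_3\subset SL_3$, let $Y$ consist of the flags in $\mathbb P^2$ whose point lies on the invariant conic. Then $Y\cong\mathbb P^1\times\mathbb P^1$ is a double cover of the dual plane. The pullback of $\mathcal O(1)$ has a four-dimensional space of sections, while the corresponding $V_\lambda^*$ has dimension three.

**4.2.** For pairs of minimal rank the set $\Gamma$ consists of root vectors and elements of the torus.

**Theorem 4.2.** *Let $S$ be either reductive or a Borel subgroup of $G$. Assume that a maximal torus $T$ of $S$ fixes a point of the open orbit. Let $e_\beta$ run through the root vectors of $\mathfrak s$ with respect to $T$. Then every orbit contains a $T$-fixed point $x$. For such $x$ and every $\lambda\in\Lambda$, the left ideal $L_{\lambda,x}$ is generated by*
$$h-\lambda_x(h)\quad(h\in\operatorname{Lie}T),\qquad e_\beta^{\,d_\beta+1},\quad\text{where }d_\beta=\max\{k\mid e_\beta^kv_x\ne0\}.$$

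**Proof.** Consider a raising step from $O$ to $O'$, as in §2.1, and suppose that $x'\in F\cap O'$ is fixed by $T$. The algebra $\mathfrak s_F$ is $T$-stable, so by (3) it contains a root vector $e_\beta\notin\mathfrak b_{x'}$. The orbit of $x'$ under $\exp\mathbb Ce_\beta$ is the complement of one point in $F$. Hence $F\cap O$ is a single point, and it is fixed by $T$.

By descending induction, every orbit has a $T$-fixed point. By Brion's criterion, every orbit closure is multiplicity-free.

Now let $x\in O$ be a given $T$-fixed point, and let $i$ raise $O$ to $O'$. The stabilizer of any point of $F\cap O'$ contains a maximal torus of $S$. This torus is conjugate to $T$ in $S_F$. So $F\cap O'$ contains a $T$-fixed point.

We may therefore run the proof of Proposition 3.2 with $T$-fixed points. In Case 1 we can take $z$ to be a root vector. In Case 2 no conjugation is needed, because $F\cap O=\{x\}$. Thus the root vectors satisfy (C).

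The group $S_x$ is connected. Indeed, each of its components contains an element normalizing $T$. Since this element lies in a Borel subgroup of $G$ containing $T$, it centralizes $T$, and so it lies in $T$.

The root vectors and a basis of the cocharacter lattice of $T$ therefore form a complete set. Finally, $\mathfrak s_x$ is spanned by $\operatorname{Lie}T$ and the $e_\beta$ in $\mathfrak b_x$, for which $d_\beta=0$. Apply Theorem 0.4(b). QED

For a Borel subgroup this is the presentation of Demazure modules in [J] and [Po]. For a diagonal subgroup it is a presentation of the modules treated in [GRV]. It also covers all orbits for the pairs $(SL_{2n},Sp_{2n})$, $(Spin_{2n},Spin_{2n-1})$, $(Spin_7,G_2)$ and $(E_6,F_4)$ of Ressayre's list [R].

**4.3.** We turn to Theorem 0.5. Orbit closures of symmetric subgroups are known not to be normal in general ([BE], [Pi]). We verify the example that we need directly.

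Let $G=SL_5$ and $S=SO_5$. Let $Y$ be the set of flags $F_1\subset\dots\subset F_4$ in $\mathbb C^5$ for which there is an isotropic plane $\Pi$ with $F_1\subset\Pi\subset F_3$. It is the image of a tower of projective bundles over the irreducible variety of isotropic planes. So it is closed, irreducible and $S$-stable, and hence it is the closure of an orbit $Sx$.

**Lemma 4.3.** *There are distinct points $p_1,p_2\in\widetilde Y$ with $\nu(p_1)=\nu(p_2)$ at which $\nu$ is an immersion.*

**Proof.** A flag lies in $Y$ if and only if $F_1$ is isotropic and the form is degenerate on $F_3$. Consider the smooth morphism from $GL_5$ to $X$, and the smooth morphism $g\mapsto g^{t}g=(a_{jk})$ from $GL_5$ to the symmetric matrices. The inverse image of $Y$ under the first is the inverse image under the second of the set
$$a_{11}=0,\qquad a_{33}a_{12}^2-2a_{23}a_{12}a_{13}+a_{22}a_{13}^2=0.\tag{11}$$

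Take the invertible matrix with $a_{14}=a_{41}=a_{22}=a_{33}=a_{55}=1$ and all other entries zero. Near it, the binary form in $a_{12},a_{13}$ in (11) is nondegenerate. So it is a product of two independent linear forms with holomorphic coefficients. Thus (11) is locally the union of two distinct smooth branches.

Smooth morphisms are locally projections, so the same is true of $Y$ at a suitable point. The two branches give $p_1$ and $p_2$. QED

**Proof of Theorem 0.5.** Let $R\subset\widetilde Y$ be the closed $S$-stable set where $\nu$ is ramified, and let $\mathcal I_R$ be its ideal sheaf. Then $p_1,p_2\notin R$.

Let $\Gamma'$ be the set of semisimple elements of $\Gamma\setminus\mathfrak b_x$. For $z\in\Gamma'$ let $C_z$ be the closure of $A_zx$ in $X$. The normalization $\mathbb P^1\to C_z$ is bijective. Indeed, for regular $\lambda$ the two limit points correspond to eigenvectors of $z$ with distinct eigenvalues $a<b$.

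Choose $k$ so large that, for all $z\in\Gamma'$, any germ of a function at $0$ or $\infty$ which vanishes to order at least $k$ descends to $C_z$. Put
$$\Sigma_\lambda=H^0(\widetilde Y,\mathcal I_R^k\otimes\mathcal L_\lambda),$$
regarded as an $S$-stable subspace of $H^0(\widetilde Y,\mathcal L_\lambda)$.

Let $\sigma\in\Sigma_\lambda$ and $z\in\Gamma'$, and let $p$ be an end of $A_zx$. If $p\in R$, then $j_z^*\sigma$ vanishes to order at least $k$ at the corresponding point of $\mathbb P^1$. If $p\notin R$, then $\mathcal O_{Y,\nu(p)}\to\mathcal O_{\widetilde Y,p}/\mathfrak m_p^k$ is surjective. In that case $\sigma$ agrees to order $k$ with a local section coming from $Y$. In both cases $j_z^*\sigma$ descends to $C_z$ near $\nu(p)$. Hence it descends to all of $C_z$.

For large $\lambda$ the maps $V_\lambda^*\to H^0(C_z,\mathcal L_\lambda)$, $z\in\Gamma'$, are surjective. So there is a $\xi\in V_\lambda^*$ with $\phi_\sigma(g)=\langle\xi,gv_x\rangle$ for all $g\in A_z$. By (6), if $f$ is a polynomial with $f(z)v_x=0$, then $f(z)\varepsilon$ lies in the submodule $\Sigma_\lambda^\perp$ of $E_\lambda$.

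The intersections of $L_{\lambda,x}$ with $U(\mathfrak s_x)$, and with $\mathbb C[z]$ for $z\in\Gamma\setminus\Gamma'$, lie in $J_\lambda$ by the definition of $Q_{\lambda,z}$. So they kill $\varepsilon$.

Suppose now that all these intersections generate $L_{\lambda,x}$. Then $L_{\lambda,x}\varepsilon\subset\Sigma_\lambda^\perp$. But $L_{\lambda,x}\varepsilon$ is the kernel of (7), which is $(\operatorname{Im}\rho_\lambda)^\perp$. Hence $\Sigma_\lambda\subset\operatorname{Im}\rho_\lambda$.

For large $\lambda$, however, $\Sigma_\lambda$ contains a section which vanishes at $p_1$ and not at $p_2$. Since $\nu(p_1)=\nu(p_2)$, this section does not come from $X$. This contradiction proves the theorem. QED
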